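# A Closed-Form Proof of Causal Identification from Heteroscedasticity under Hidden Confounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hidden confounders and invalid instruments both obstruct the recovery of a directed acyclic graph (DAG) from observational data. Zou, Li and Lin (2026) proved that heteroscedasticity identifies a linear DAG model even when both are present. Their argument removes leaves recursively to find a causal order and then builds surrogate instruments layer by layer. We prove their identification theorem, under the same assumptions, from a single identity. When the cross-covariance vector of two variables is expanded in the self-covariance vectors of all the variables, the coefficient attached to the first variable equals its total causal effect on the second. The identity holds because the inverse of a triangular matrix is triangular. Its proof needs no recursion over the graph, no surrogate instruments and no joint diagonalization. It expresses all model coefficients through one explicit formula, which is the same for every DAG.

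## 1 Introduction

Learning a causal graph from observational data is difficult when unmeasured variables influence several of the measured ones, since an association may then reflect a common cause. Instrumental variables (IVs) are the classical remedy. In applications such as Mendelian randomization, however, a candidate instrument may act directly on many variables, and it is possible that none of the candidates is valid.

An invalid instrument can still be informative if it changes the variances of the errors. Zou, Li and Lin (2026, Theorem 1) showed that this information determines an entire linear DAG model, provided that the candidate instruments are uncorrelated with products of distinct errors and that the errors have linearly independent patterns of heteroscedasticity. The purpose of this paper is to give a direct proof of that theorem.

### 1.1 Related work

Identification through heteroscedasticity has a long history in econometrics. Rigobon (2003) used changes between variance regimes, and Lewbel (2012) used covariances between auxiliary variables and products of errors. For two variables, the identity proved here is the acyclic case of the moment relation behind Lewbel's analysis; see Example 1. Tchetgen Tchetgen et al. (2021) developed this strategy for Mendelian randomization, and Li et al. (2024) combined it with a plurality rule to orient a pair of traits.

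For general DAGs, the proof of Zou et al. (2026) passes through four lemmas and five propositions, and contains four inductions over the layers of the graph. We take from their work the covariance vectors $\zeta_{ij}$ and the expansion (S1), which we rederive. Their leaf criterion asks whether a certain coefficient in a linear representation of $\zeta_{ij}$ is zero. They show that it vanishes when $Y_i$ is not an ancestor of $Y_j$, and that it does not vanish when $Y_i$ is an unmediated parent of $Y_j$. We compute this coefficient for every pair, which makes the rest of their argument unnecessary.

The shortest earlier route that we know of is joint diagonalization, familiar from source separation (Pham and Cardoso, 2001). Rothenhäusler et al. (2015) applied it to differences of covariance matrices in linear models with hidden variables. The moment matrices here have the same algebraic form, so their approach carries over. It has two stages. One first shows that a matrix diagonalizing all the moment matrices is unique up to permutation and scaling. One then removes these ambiguities by a separate argument about cycles, as in Shimizu et al. (2006). The recent framework of Xu et al. (2026) also identifies the errors up to permutation and scaling before invoking acyclicity. In our proof no such ambiguity arises, because each total effect is evaluated directly with its correct label and scale.

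### 1.2 Our contributions

First, we show that every total effect is one coordinate of the solution of an observable linear system. The proof, given in full in Section S1.1, evaluates one sum in which only one term can be nonzero. It yields Theorem 1 of Zou et al. (2026) with no additional condition. To our knowledge, the formula is new for more than two variables.

Second, we record some consequences, none of which is needed for the main proof. The rank test, the leaf criterion and the moment characterization of Zou et al. (2026) follow in a few lines each. Substituting sample moments into the formula gives an asymptotically normal estimator and consistent graph recovery without estimating a causal order.

### 1.3 Organization

Section 2 sets up the model, and Section 3 states the identification formula and its consequences. Section 4 treats estimation, and Section 5 discusses the scope of the argument. All proofs appear in the Supplement that follows the references.

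We write $I_p$ for the identity matrix and $(v)_i$ for the $i$th coordinate of a vector $v$. For a matrix $\Phi$ of full column rank, $\Phi^+=(\Phi^T\Phi)^{-1}\Phi^T$, so that $\Phi^+\Phi$ is the identity. A square matrix is *unit upper triangular* if it has ones on the diagonal and zeros below it. Such a matrix is invertible, and its inverse is again unit upper triangular.

## 2 Causal graphical model

We observe primary variables $Y=(Y_1,\dots,Y_p)^T$ and auxiliary variables $X=(X_1,\dots,X_q)^T$. Both have finite second moments, and $\operatorname{var}(X)$ is invertible. They obey the structural equations

$$
Y=V^TY+W^TX+\varepsilon,\qquad \mathbb E(\varepsilon)=0,\qquad \operatorname{cov}(X,\varepsilon)=0, \tag{1}
$$

with unknown $V\in\mathbb R^{p\times p}$ and $W\in\mathbb R^{q\times p}$. The errors may be dependent, which allows hidden confounding. The matrix $W$ is unrestricted, which allows every $X_\ell$ to be an invalid IV.

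The edges $Y_i\to Y_j$ and $X_\ell\to Y_j$ are recorded in

$$
\mathcal E_1=\{(i,j):V_{ij}\ne0\},\qquad \mathcal E_2=\{(\ell,j):W_{\ell j}\neq0\}.
$$

The model requires $\mathcal E_1$ to have no directed cycles, including loops. Equivalently, $I_p-V$ is unit upper triangular under some unknown numbering of the primary variables. We may therefore define the matrix of *total effects*

$$
A=(I_p-V)^{-1}=I_p+V+\dots+V^{p-1}.
$$

For $i\neq j$, the entry $A_{ij}$ is the sum, over directed paths from $Y_i$ to $Y_j$, of the products of the edge coefficients.

## 3 Causal identification theory

Section 3.1 gives the assumptions and the main theorem. Section 3.2 derives from it the characterizations of causal order and effects on which the earlier proof was built.

### 3.1 Identification conditions and main results

Put $\eta_k=\operatorname{cov}(X,\varepsilon_k^2)\in\mathbb R^q$ and $\Phi_\eta=(\eta_1,\dots,\eta_p)$. The following are the two assumptions of Zou et al. (2026). As in that paper, the covariances they mention are understood to exist.

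**Assumption 1.** $\operatorname{cov}(X,\varepsilon_i\varepsilon_j)=0$ whenever $i\ne j$.

**Assumption 2.** $\operatorname{rank}(\Phi_\eta)=p$.

The errors are unobserved, so we work with the regression residuals and their covariance vectors:

$$
Z=Y-\operatorname{cov}(Y,X)\operatorname{var}(X)^{-1}X,\qquad
\zeta_{ij}=\operatorname{cov}(X,Z_iZ_j),\qquad
\Phi_\zeta=(\zeta_{11},\dots,\zeta_{pp}).
$$

The vectors $\zeta_{ij}$ depend only on the distribution of $(Y,X)$.

**Theorem 1.** *Let model (1) satisfy Assumptions 1 and 2. Then $\Phi_\zeta$ has full column rank, and*

$$
A_{ij}=\bigl(\Phi_\zeta^+\zeta_{ij}\bigr)_i\qquad\text{for all } i,j=1,\dots,p. \tag{2}
$$

*Moreover,*

$$
V=I_p-A^{-1},\qquad W=\operatorname{var}(X)^{-1}\operatorname{cov}(X,Y)\,A^{-1}. \tag{3}
$$

*In particular, $V$, $W$, $\mathcal E_1$ and $\mathcal E_2$ are identifiable: any two such models with the same distribution of $(Y,X)$ have the same coefficients and the same edges.*

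Formula (2) has a simple reading. Regress $Z_iZ_j$ on $Z_1^2,\dots,Z_p^2$ and an intercept, with $X$ as the instrument. The coefficient of $Z_i^2$ is the total effect of $Y_i$ on $Y_j$.

To see the mechanism, let $u^T$ be the $i$th row of $\Phi_\zeta^+$. The scalar $u^TX$ has covariance one with $Z_i^2$ and zero with every other $Z_k^2$. By triangularity, it is uncorrelated with the squared errors of the variables that precede $Y_i$ in a causal order, and it has covariance one with $\varepsilon_i^2$. It may be correlated with the squared errors of later variables, but those errors do not enter $Z_i$. Hence only the term $A_{ij}\varepsilon_i^2$ of the product $Z_iZ_j$ contributes to its covariance with $u^TX$.

**Example 1.** For $p=2$, substituting $\varepsilon_1=Z_1-V_{21}Z_2$ and $\varepsilon_2=Z_2-V_{12}Z_1$ into Assumption 1 gives

$$
(1+V_{12}V_{21})\,\zeta_{12}=V_{12}\zeta_{11}+V_{21}\zeta_{22}.
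$$

This is the moment relation for the two-equation system of Lewbel (2012). Acyclicity forces $V_{12}V_{21}=0$, and the relation reduces to (2).

**Example 2.** Let $p=3$, with $V_{12}=a$, $V_{23}=b$, $V_{13}=c$ and all other entries of $V$ zero. Then $\zeta_{11}=\eta_1$ and $\zeta_{22}=a^2\eta_1+\eta_2$, while

$$
\zeta_{12}=a\,\zeta_{11},\qquad \zeta_{13}=(c+ab)\,\zeta_{11},\qquad \zeta_{23}=ac\,\zeta_{11}+b\,\zeta_{22}.
$$

Reading off the coefficient of $\zeta_{ii}$ in $\zeta_{ij}=\zeta_{ji}$ gives $A_{12}=a$, $A_{13}=c+ab$, $A_{23}=b$ and $A_{21}=A_{31}=A_{32}=0$. Formula (3) returns $c=A_{13}-A_{12}A_{23}$, even when the two paths from $Y_1$ to $Y_3$ cancel.

### 3.2 Consequences for causal order and moment equations

The next statement recovers Propositions 1, 2 and 6 of Zou et al. (2026). It shows that their span condition holds exactly when a total effect is zero.

**Proposition 1.** *Let model (1) satisfy Assumption 1.*

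*(a) The matrices $\Phi_\zeta$ and $\Phi_\eta$ have a common column space, which contains every $\zeta_{ij}$.*

*(b) If Assumption 2 also holds, then $\zeta_{ij}\in\operatorname{span}\{\zeta_{kk}:k\ne i\}$ if and only if $A_{ij}=0$. This happens for all $j\neq i$ if and only if $Y_i$ has no children.*

Their Proposition 5 characterizes the coefficients by moment equations, subject to the true causal order. That constraint can be relaxed to acyclicity.

**Proposition 2.** *Let model (1) satisfy Assumptions 1 and 2. Among all pairs $(V',W')$ for which $V'$ has acyclic support, $(V,W)$ is the only one whose residual $r=Y-V'^TY-W'^TX$ satisfies*

$$
\mathbb E(rX^T)=0,\qquad \operatorname{cov}(X,r_ir_j)=0\quad\text{for all } i\ne j. \tag{4}
$$

## 4 Estimation methodology

Fix $p$ and $q$, and suppose that $n$ independent copies of $(Y,X)$ are observed. Define $(\hat V,\hat W)$ by evaluating (2) and (3) at the empirical distribution, setting both matrices to zero if a required inverse does not exist. For a threshold $\tau_n>0$, put

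$$
\hat{\mathcal E}_1=\{(i,j):i\neq j,\ |\hat V_{ij}|>\tau_n\},\qquad
\hat{\mathcal E}_2=\{(\ell,j):|\hat W_{\ell j}|>\tau_n\}.
$$

**Corollary 1.** *In the setting of Theorem 1, suppose that $(Y,X)$ has finite sixth moments. Then $\sqrt n\,(\hat V-V,\hat W-W)$ converges in distribution to a centered, possibly degenerate, Gaussian limit. If $\tau_n\to0$ and $\sqrt n\,\tau_n\to\infty$, then*

$$
\mathbb P\bigl(\hat{\mathcal E}_1=\mathcal E_1,\ \hat{\mathcal E}_2=\mathcal E_2\bigr)\to1.
$$

This estimator differs from the CHARGE procedure of Zou et al. (2026), so Corollary 1 is an analogue of their Theorems 2 and 3 and does not reprove them. It does not enforce acyclicity in finite samples, and we make no claim about its efficiency.

## 5 Discussion

Under Assumptions 1 and 2, the coefficients of a linear DAG model are given by one rational function of the observed moments, whatever the graph may be. The proof uses the existence of a causal order but never has to find one.

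The argument relies on full column rank to invert $\Phi_\zeta$ and on acyclicity to reduce a sum to one term. Joint diagonalization remains useful outside these hypotheses. In the setting of Rothenhäusler et al. (2015), it requires only pairwise non-proportional variance patterns and permits weak feedback. It would be interesting to know whether a comparably explicit formula exists in that generality.

---

# Supplement

## S1 Proofs for Section 3

### S1.1 Proof of Theorem 1

Solving (1) gives $Y=(WA)^TX+A^T\varepsilon$. Since $\operatorname{cov}(X,\varepsilon)=0$, we obtain $\operatorname{var}(X)^{-1}\operatorname{cov}(X,Y)=WA$ and $Z=A^T\varepsilon$. The first equality and the definition of $A$ give (3). The second equality and Assumption 1 give

$$
\zeta_{ij}=\sum_{k,m}A_{ki}A_{mj}\operatorname{cov}(X,\varepsilon_k\varepsilon_m)=\sum_kA_{ki}A_{kj}\,\eta_k. \tag{S1}
$$

Taking $j=i$ shows that $\Phi_\zeta=\Phi_\eta S$, where $S$ is the matrix with entries $S_{ki}=(A_{ki})^2$.

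Renumbering the primary variables permutes both sides of (2) in the same way, so we may number them in a causal order. Then $A$ is unit upper triangular, and hence so are $S$ and $S^{-1}$. By Assumption 2, $\Phi_\zeta=\Phi_\eta S$ has full column rank, and $\Phi_\zeta^+\Phi_\eta=S^{-1}$. Applying $\Phi_\zeta^+$ to (S1) yields

$$
\bigl(\Phi_\zeta^+\zeta_{ij}\bigr)_i=\sum_k(S^{-1})_{ik}\,A_{ki}\,A_{kj}=A_{ij},
$$

because $(S^{-1})_{ik}=0$ for $k<i$, $A_{ki}=0$ for $k>i$, and both equal one for $k=i$. This proves (2).

The right-hand side of (2) depends only on the distribution of $(Y,X)$. That distribution therefore determines $A$, then $V$ and $W$ by (3), and finally their supports $\mathcal E_1$ and $\mathcal E_2$. ∎

### S1.2 Proof of Proposition 1

(a) Equation (S1), the factorization $\Phi_\zeta=\Phi_\eta S$ and the invertibility of $S$ were obtained without Assumption 2. The last two facts show that the column spaces agree, and (S1) places every $\zeta_{ij}$ in that space.

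(b) By (a) and Assumption 2, $\zeta_{ij}$ has a unique expansion in $\zeta_{11},\dots,\zeta_{pp}$, with coefficient vector $\Phi_\zeta^+\zeta_{ij}$. By (2), the coefficient of $\zeta_{ii}$ is $A_{ij}$, which proves the first claim.

For the second claim, let $e_i$ be the $i$th coordinate vector. Since $A_{ii}=1$, we have $A_{ij}=0$ for all $j\neq i$ exactly when $e_i^TA=e_i^T$. Multiplying on the right by the invertible matrix $I_p-V$ shows that this is equivalent to $e_i^TV=0$, which says that $Y_i$ has no children. ∎

### S1.3 Proof of Proposition 2

The true pair has residual $\varepsilon$ and satisfies (4). Conversely, let $(V',W')$ satisfy (4), with $V'$ acyclic. As $Y$ is linear in $(X,\varepsilon)$, we can write $r=KX+C\varepsilon$ for constant matrices $K$ and $C$. The first equation in (4) reads $K\,\mathbb E(XX^T)=0$. Since $\mathbb E(XX^T)$ is positive definite, $K=0$.

Thus $\mathbb E(r)=0$ and $\operatorname{cov}(X,r)=0$, so $(V',W',r)$ is another instance of model (1) for the same $(Y,X)$. It satisfies Assumption 1 by (4). It has the same matrix $\Phi_\zeta$, of rank $p$, so it satisfies Assumption 2 by Proposition 1(a). Theorem 1 now gives $(V',W')=(V,W)$. ∎

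## S2 Extension to partially linear models

Zou et al. (2026) also consider the model $Y=V^TY+f(X)+\varepsilon$ with $\mathbb E(\varepsilon\mid X)=0$. In this case define $Z=Y-\mathbb E(Y\mid X)$. Then $Z=A^T\varepsilon$, which is the only property of $Z$ used to prove (2). Under Assumptions 1 and 2, formula (2) therefore identifies $A$ and $V$, and $f(X)=(I_p-V^T)\,\mathbb E(Y\mid X)$ is identified almost surely.

## S3 Proof for Section 4

*Proof of Corollary 1.* Let $m$ be the vector of all moments of $(Y,X)$ of order at most three, and let $\hat m$ be its empirical version. Formulas (2) and (3) define a rational map $g$ with $g(m)=(V,W)$, and the estimator equals $g(\hat m)$ whenever the inverses exist. The matrices inverted by $g$ are $\operatorname{var}(X)$, $\Phi_\zeta^T\Phi_\zeta$ and $A$. All three are nonsingular at $m$, so $g$ is smooth near $m$. Finite sixth moments give a central limit theorem for $\hat m$, and the delta method gives the Gaussian limit.

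The largest entrywise estimation error is therefore $O_p(n^{-1/2})$, so it is below $\tau_n$ with probability tending to one. For large $n$, every nonzero entry of $V$ and $W$ exceeds $2\tau_n$ in absolute value. When both statements hold, thresholding retains exactly the nonzero entries. ∎
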